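# The Helton–Howe trace formula for Lipschitz symbols on strongly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Wang and Zheng proved the Helton–Howe trace formula for $C^2$ symbols on the Hardy and weighted Bergman spaces of the unit ball. We prove it for Lipschitz symbols on every smoothly bounded strongly pseudoconvex domain in $\mathbb C^n$, $n\ge2$. The regularity is optimal: already on the ball, trace class membership fails for every modulus of continuity $\omega$ with $\omega(s)/s\to\infty$. It also fails for polynomial symbols on a convex egg domain.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Let $\rho$ be a smooth defining function, positive in $\Omega$, and let $w\in C^\infty(\overline\Omega)$ be positive. For $t\ge-1$ put
$$
d\mu=w\rho^t\,dV\ \text{ on }\Omega\quad(t>-1),\qquad d\mu=w\,dS\ \text{ on }\partial\Omega\quad(t=-1).
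$$
Let $P$ be the orthogonal projection of $L^2(\mu)$ onto the weighted Bergman space, or onto the Hardy space if $t=-1$. We identify functions with multiplication operators and write $T_f=PfP$. For $F=(f_1,\dots,f_{2n})$ set
$$
A(F)=[T_{f_1},\dots,T_{f_{2n}}]=\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)\,T_{f_{\sigma(1)}}\cdots T_{f_{\sigma(2n)}}.
$$
The Schatten classes are denoted by $\mathcal S^p$, with norms $\|\cdot\|_p$.

### Previous results

Helton and Howe [HH] proved formula (1) below on the ball, for $C^\infty$ symbols and $t\in\{-1,0\}$. Tang, Wang and Zheng [TWZ] proved it on the ball for $C^2$ symbols and all standard weights $t\ge-1$. To my knowledge this is the best previous result on regularity for $n\ge2$. They suggested extensions to strongly pseudoconvex domains and to egg domains. Fang, Wang and Xia [FWX] treat certain submodules over the ball, with polynomial symbols.

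On strongly pseudoconvex domains, Engliš and Zhang [EZ] computed related Dixmier traces for smooth symbols. For Lipschitz symbols on the Hardy space, the commutator estimates of Gimperlein and Goffeng [GG] put $A(F)$ in the weak trace class, which does not suffice to define its trace.

### New results

**Theorem 1.** Let $\Omega$, $w$ and $t\ge-1$ be as above, and let $f_1,\dots,f_{2n}$ be Lipschitz on $\overline\Omega$. Then $A(F)\in\mathcal S^1$, with $\|A(F)\|_1\le C_{\Omega,\mu}\prod_j\operatorname{Lip}(f_j)$, and
$$
\operatorname{Tr}A(F)=\frac{n!}{(2\pi i)^n}\int_\Omega df_1\wedge\dots\wedge df_{2n}.\tag{1}
$$
If $t>-1$, adding to each $f_j$ a measurable function that is $O(\rho^\delta)$, with $\delta>1/2$, preserves both trace class membership and the trace.

For a nondecreasing function $\omega:(0,2]\to(0,\infty)$, let $C^\omega$ be the Banach space of functions on the closed unit ball with finite norm
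$$
\|f\|_\omega=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}.
$$

**Theorem 2.** Let $\Omega$ be the unit ball, with $\rho=1-|z|^2$, $w=1$ and any $t\ge-1$. If $\omega(s)/s\to\infty$ as $s\to0$, then there are $f_1,\dots,f_{2n}\in C^\omega$ with $A(F)\notin\mathcal S^1$.

In particular, Hölder continuity of every order less than $1$ is not enough.

**Theorem 3.** On the Bergman space of $\{|z_1|^2+|z_2|^6<1\}$, the operator $[T_{z_2},T_{\bar z_2},T_{z_2^2},T_{\bar z_2^2}]$ is not trace class.

Thus the extension proposed in [TWZ] holds for strongly pseudoconvex domains and fails in general for egg domains.

### Method

We decompose $A(F)$ dyadically in frequency along the Reeb flow. Up to summable errors, each piece is an integral of a determinant of $2n$ increments of $F$. The complex tangent space has real dimension $2n-2$. The determinant is therefore *quadratic* in the error of affine approximation to $F$. For a Lipschitz function, these errors are square summable over scales.

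The determinant and the role of tangential directions appear in [TWZ]. The square summability is an $L^2$ estimate of Dorronsoro's type [Do], which we prove in the form needed. To evaluate the trace we use a residue argument, in the spirit of the trace defect formula of [MN]. The substantial external results we use are stated as Facts A and B. We do not use the trace formulas of [HH] or [TWZ].

## 2. Frequency localization of the projection

Changing $\rho$ only changes $w$, so we may assume that $-\rho$ is strictly plurisubharmonic on $\overline\Omega$. Put $\nu=n+1+t$.

**Fact A** (Fefferman [Fe], Boutet de Monvel–Sjöstrand [BS]; Engliš [En] for general $t>-1$). There is $\psi\in C^\infty(\overline\Omega\times\overline\Omega)$ with
$$
\psi(x,y)=\rho(y)+\partial\rho_y(x-y)+O(|x-y|^2),\qquad 2\operatorname{Re}\psi\ge\rho(x)+\rho(y)+c|x-y|^2,
$$
where $c>0$, such that the reproducing kernel of $\operatorname{ran}P$ is
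$$
K=a\psi^{-\nu}+b\log\psi+b_0.
$$
Here $a,b,b_0\in C^\infty(\overline\Omega\times\overline\Omega)$, and $b=0$ unless $\nu$ is an integer.

Set $D=|\psi|$. Then
$$
D(x,y)\asymp\rho(x)+\rho(y)+|x-y|^2+|\partial\rho_y(x-y)|.
$$
Hence $D(x,y)\asymp D(y,x)$ and $D(x,z)\lesssim D(x,y)+D(y,z)$. Using $\rho(x)$ and $\operatorname{Im}\partial\rho_y(x-y)$ as two local coordinates gives $\mu\{x:D(x,y)\le s\}\lesssim s^\nu$.

For $0<h\le1$ let
$$
W_h(x,y)=h^{-\nu}\bigl(1+D(x,y)/h\bigr)^{-M}.
$$
The exponent $M$ can always be taken arbitrarily large and may change from line to line. Implied constants never depend on $h$. We have
$$
\int W_h(x,y)\,d\mu(y)\lesssim(1+\rho(x)/h)^{-M/2},\qquad \int(1+\rho/h)^{-M/2}d\mu\lesssim h^{\nu-n}.\tag{2}
$$
If an operator $Q$ has kernel $O(W_h)$, Schur's test gives $\|Q\|\lesssim1$, and (2) gives $\|Q\|_2^2\lesssim h^{-n}$. Therefore
$$
\|Q\|_p\lesssim h^{-n/p}\qquad(2\le p\le\infty).\tag{3}
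$$

### The flow

Let $\theta=-\operatorname{Im}\partial\rho$, so that $\partial\rho=\frac12d\rho-i\theta$. This is a contact form on each level set of $\rho$ in a collar of $\partial\Omega$. Let $X$ be the Reeb field of these level sets, multiplied by a cutoff $\eta(\rho)$ that is supported in the collar and equals $1$ near $\partial\Omega$. Then
$$
X\rho=0,\qquad \mathcal L_X\theta\in C^\infty(\overline\Omega)\,d\rho,\qquad \partial\rho(X)=-i\ \text{ near }\partial\Omega.
$$

The flow $\Phi_s$ of $X$ preserves $\rho$, the contact forms on the level sets, and $d\rho\wedge\theta\wedge(d\theta)^{n-1}$. It is the identity off the support of the cutoff. So it preserves $v^{-2}\mu$ for some positive $v\in C^\infty(\overline\Omega)$.

Multiplication by $v$ is a unitary from $L^2(\mu)$ to $L^2(v^{-2}\mu)$. It commutes with all symbols, and it replaces $K$ by $v(x)K(x,y)v(y)$, which again has the form in Fact A. In Sections 2–4 we may therefore assume that $\mu$ is invariant under the flow.

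Write $U_su=u\circ\Phi_s=e^{isN}u$, with $N$ self-adjoint. If $\chi(\lambda)=\int\hat\chi(s)e^{is\lambda}ds$, then
$$
\chi(hN)=\int\hat\chi(s)U_{hs}\,ds.\tag{4}
$$

**Lemma 4.** Let $\chi\in C_c^\infty(\mathbb R)$ and $0<h\le1$. Assume that $0\notin\operatorname{supp}\chi$ or that $h=1$. Then $Q=\chi(hN)P$ has kernel $O(W_h)$, and $\|[U_s,Q]\|\lesssim|s|$.

*Proof.* **Step 1: the form of the kernels.** The function $q_0=(X_x+X_y)\psi$ vanishes on the diagonal. Its $x$-differential there is $\mathcal L_X\partial\rho$, a multiple of $d\rho$. Taylor's formula gives $|q_0|\lesssim D$. Consequently both $K$ and $K'=(X_x+X_y)K$ have the form
$$
L=q\psi^{-\nu-1}+b\log\psi+b_0,\qquad q,b,b_0\text{ smooth},\quad |q|\lesssim D.
$$
In particular, $|X_x^jL|\lesssim D^{-\nu-j}$ for all $j\ge0$. On the zero set of $\psi$ we have $X_x\psi=-i$. After changing $b_0$, we may thus assume that $|X_x\psi|\ge1/2$ on the supports of $q$ and $b$.

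For $x\in\Omega$ and $y\in\overline\Omega$ define
$$
L_h(x,y)=\int\hat\chi(s)L(\Phi_{hs}x,y)\,ds.
$$
We claim that $L_h$ extends continuously to $\overline\Omega\times\overline\Omega$ and is $O(W_h)$. Put
$$
R=1+D(x,y)/h,\qquad u(s)=\psi(\Phi_{hs}x,y)/h,\qquad g(s)=h^\nu L(\Phi_{hs}x,y).
$$

**Step 2: a polynomial bound.** We have $\operatorname{Re}u>0$ and $|u(s)|\lesssim R+|s|$. With $q$ and $b$ evaluated at $(\Phi_{hs}x,y)$,
$$
g=(q/h)\,u^{-\nu-1}+h^\nu b\log u+O(1).
$$
Here $|q/h|\lesssim|u|$. All $s$-derivatives of positive order of $u$, $q/h$ and $b$ are uniformly bounded.

Fix an integer $l>\nu+1$. Let $G$ be an $l$-fold primitive of $z^{-\nu-1}$, or of $\log z$, on the right half-plane. It is continuous on the closed half-plane and has polynomial growth. Write $G^{(l)}(u)=((u')^{-1}\partial_s)^lG(u)$ and integrate by parts $l$ times, using $|u'|\ge1/2$ on the relevant supports. For every Schwartz function $\varphi$ this gives
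$$
\Bigl|\int g\varphi\,ds\Bigr|\lesssim R^m\|\varphi\|_*,\tag{5}
$$
where $m$ and the Schwartz seminorm $\|\cdot\|_*$ do not depend on $x,y,h$. Dominated convergence in the integrated formula gives the continuous extension of $L_h$. Estimate (5) proves the claim when $R$ is bounded, and in particular when $h=1$.

**Step 3: rapid decay.** Let $R\ge2$ and $0\notin\operatorname{supp}\chi$. For a fixed small $\epsilon$ and $|s|\le\epsilon R$ we have $|u(s)|\gtrsim R$, so $|g^{(j)}(s)|\lesssim R^{-j}$. Take $\zeta\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$.

Since $\chi(\lambda)/\lambda^j\in C_c^\infty$, the function $\hat\chi$ is the $j$-th derivative of a Schwartz function. Integration by parts gives $\int g(s)\zeta(s/R)\hat\chi(s)\,ds=O(R^{-j})$ for every $j$. Every Schwartz seminorm of $(1-\zeta(s/R))\hat\chi(s)$ decays faster than any power of $R$, so (5) handles the remaining part. This proves the claim.

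**Step 4: the operators.** The operator with kernel $K_h$ vanishes on $\ker P$. By (4), it agrees with $Q$ on each $K(\cdot,z)$, $z\in\Omega$. Both statements follow from Fubini's theorem at interior points, and extend to the boundary by continuity. So $K_h$ is the kernel of $Q$.

The kernel of $U_sQU_{-s}$ is $K_h(\Phi_sx,\Phi_sy)$. Hence
$$
U_sQU_{-s}-Q=\int_0^sU_\tau Q'U_{-\tau}\,d\tau,
$$
where $Q'$ has kernel $K'_h$. By (3), $\|Q'\|\lesssim1$. ∎

Choose $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi(\lambda)=\chi_0(\lambda)-\chi_0(2\lambda)$. Choose $\tilde\chi\in C_c^\infty(\{1/4<|\lambda|<4\})$ equal to $1$ on $\operatorname{supp}\chi$. Set
$$
E_0=\chi_0(N),\qquad E_k=\chi(2^{-k}N),\qquad \Theta_k=\tilde\chi(2^{-k}N)\quad(k\ge1).
$$
Then $\sum_kE_k=1$ strongly, and $\Theta_kE_k=E_k$.

**Lemma 5.** Let $\operatorname{Lip}(f)\lesssim1$. For $k\ge1$ and $p>2n$,
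$$
\|[\Theta_k,f]\|\lesssim2^{-k},\qquad \|[\Theta_k,P]\|\lesssim k2^{-k},\qquad \|[P,f]\|_p+\|[\Theta_kP,f]\|_p\lesssim_p1.
$$

*Proof.* By (4), a bound $\|[U_s,Y]\|\lesssim|s|$ implies $\|[\Theta_k,Y]\|\lesssim2^{-k}$. This applies to $Y=f$. By Lemma 4 it also applies to $Y=E_jP$, uniformly in $j$.

For $j\ge k+4$ we have $\Theta_j\Theta_k=0$, and therefore
$$
[\Theta_k,E_jP]=-[\Theta_j,E_jP]\Theta_k.
$$
This has norm $O(2^{-j})$. Summing over all $j$ gives the second estimate.

With $h=2^{-k}$, the operators $[E_kP,f]$ and $[\Theta_kP,f]$ have kernels $O(h^{1/2}W_h)$, because $|x-y|\lesssim D^{1/2}$. By (3), their $\mathcal S^p$ norms are $O(h^{1/2-n/p})$. This is summable in $k$ when $p>2n$. ∎

## 3. Reduction to one scale

In Sections 3 and 4 we assume $\|F\|_\infty+\operatorname{Lip}(F)\lesssim1$. We have $P[P,f][P,g]=T_fT_g-T_{fg}$, and the terms $T_{fg}$ cancel under antisymmetrization. Thus
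$$
A(F)=\sum_\sigma\operatorname{sgn}(\sigma)\,PC_{\sigma(1)}\cdots C_{\sigma(2n)}P,\qquad C_j=[P,f_j].\tag{6}
$$
In particular, $\|A(F)\|_p\lesssim_p1$ for every $p>1$.

Fix $k\ge1$ and write $h=2^{-k}$, $\Theta=\Theta_k$, $Q_0=E_kP$, $Q=\Theta P$ and $B_j=[Q,f_j]$. Define
$$
A_k=\sum_\sigma\operatorname{sgn}(\sigma)\,Q_0B_{\sigma(1)}\cdots B_{\sigma(2n)}Q.
$$

**Lemma 6.** $\|E_kA(F)-A_k\|_1\lesssim h^{1/4}$.

*Proof.* We treat each permutation separately. Write $Y\equiv Y'$ if $\|Y-Y'\|_1\lesssim h^{1/4}$. By Lemma 5, the operators
$$
[\Theta,P],\qquad [\Theta,C_j],\qquad B_j-\Theta C_j=[\Theta,f_j]P
$$
all have norm $O(h^{7/8})$.

The operator $Q_0(1-\Theta^{2n+1})=E_k[\Theta^{2n+1},P]$ has norm $O(h^{7/8})$ and Hilbert–Schmidt norm $O(h^{-n/2})$. So its $\mathcal S^p$ norm is $O(h^{1/4})$ for some large finite $p$. The product $C_1\cdots C_{2n}$ lies in the dual Schatten class. Hence
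$$
Q_0C_1\cdots C_{2n}P\equiv Q_0\Theta^{2n+1}C_1\cdots C_{2n}P.
$$

Now move the factors $\Theta$ to the right, one at a time, to reach $Q_0(\Theta C_1)\cdots(\Theta C_{2n})\Theta P$. Then replace each $\Theta C_j$ by $B_j$. Apart from uniformly bounded factors, every error term is a product of:

- the factor $Q_0$;
- one factor of norm $O(h^{7/8})$;
- $2n-1$ factors of the form $C_j$ or $B_j$.

Define $p$ by $(2n-1)/p=1-5/(8n)$, so that $p>2n$. Hölder's inequality, Lemma 5 and (3) bound the trace norm of each error by
$$
Ch^{7/8}\|Q_0\|_{8n/5}\lesssim h^{7/8-5/8}=h^{1/4}.\qquad∎
$$

## 4. The trace class estimate

Choose finitely many nonnegative $\zeta_\alpha\in C_c^\infty(\mathbb C^n)$, with sum $1$ near $\partial\Omega$, and real-linear maps $\kappa_\alpha:\mathbb C^n\to\mathbb R^{2n-1}$, such that $(\kappa_\alpha,\rho)$ are coordinates near $\operatorname{supp}\zeta_\alpha$.

Multiplying $F|_{\partial\Omega}$ by fixed cutoffs gives compactly supported Lipschitz maps $F_\alpha:\mathbb R^{2n-1}\to\mathbb C^{2n}$, linear in $F$, with $F_\alpha\circ\kappa_\alpha=F$ on $\partial\Omega\cap\operatorname{supp}\zeta_\alpha$. A Lipschitz function vanishing on $\partial\Omega$ is $O(\rho)$, so
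$$
F=\sum_\alpha\zeta_\alpha\,(F_\alpha\circ\kappa_\alpha)+O(\rho).\tag{7}
$$
With $h=2^{-k}$, define the nonnegative quadratic forms
$$
\gamma_k(F)=\sum_\alpha\int|\xi|^2|\hat F_\alpha(\xi)|^2\min\bigl(h|\xi|^2,(h|\xi|^2)^{-1}\bigr)\,d\xi.
$$
Summing two geometric series gives
$$
\sum_{k\ge0}\gamma_k(F)\lesssim\|F\|^2_{W^{1,2}(\partial\Omega)}.\tag{8}
$$

**Lemma 7.** For each $k\ge1$ there are real-linear maps $\ell_x:\mathbb C^n\to\mathbb C^{2n}$, continuous in $x\in\overline\Omega$, such that:

1. $\|\ell_x\|\lesssim1$, and the range of $\ell_x$ lies in a complex subspace of dimension at most $2n-2$;
2. the error $e(x,y)=|F(y)-F(x)-\ell_x(y-x)|$ satisfies
$$
\iint e^2\,W_h\,d\mu\,d\mu\lesssim h^{\nu-n+1}\bigl(\gamma_k(F)+h\bigr).
$$

*Proof.* Let $r=h^{1/2}$. On $\mathbb R^{2n-1}$, let $\phi_r$ be the Gaussian probability density of width $r$, and let $m_r(z)=r^{1-2n}(1+|z|/r)^{-2n}$. Put
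$$
G_\alpha=F_\alpha*\phi_r*\phi_r,\qquad \beta_\alpha=r^{-1}|F_\alpha-G_\alpha|+r\,m_r*|\nabla^2(F_\alpha*\phi_r)|.
$$
Plancherel's theorem and Young's inequality give $\sum_\alpha\|\beta_\alpha\|_{L^2}^2\lesssim\gamma_k(F)$.

The inequality $\phi_r(z'-z'')\lesssim(1+|z-z'|/r)^{2n}m_r(z-z'')$ gives
$$
|\nabla^2G_\alpha(z')|\lesssim r^{-1}(1+|z-z'|/r)^{2n}\beta_\alpha(z).
$$
By Taylor's formula,
$$
|F_\alpha(z')-F_\alpha(z)-dG_\alpha(z)(z'-z)|\lesssim r\Bigl(1+\frac{|z-z'|}r\Bigr)^{2n+2}\beta_\alpha(z)+|F_\alpha-G_\alpha|(z').\tag{9}
$$

Define
$$
\ell'_x=\sum_\alpha\Bigl(\zeta_\alpha(x)\,dG_\alpha(\kappa_\alpha x)\circ\kappa_\alpha+F_\alpha(\kappa_\alpha x)\,d\zeta_\alpha(x)\Bigr).
$$
Let $\ell_x$ be $\ell'_x$ composed with the orthogonal projection onto $\ker\partial\rho_x$. Where $\ell_x'\ne0$ we have $|\partial\rho_x|\gtrsim1$, and this kernel has real dimension $2n-2$. This proves assertion 1. It also gives $|(\ell'_x-\ell_x)(y-x)|\lesssim D(x,y)$.

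By (7) and the product rule, $F(y)-F(x)-\ell'_x(y-x)$ equals
$$
\sum_\alpha\zeta_\alpha(x)\Bigl(F_\alpha(\kappa_\alpha y)-F_\alpha(\kappa_\alpha x)-dG_\alpha(\kappa_\alpha x)\kappa_\alpha(y-x)\Bigr)+O(D(x,y)).
$$
Apply (9). In its last term we may replace the coefficient $\zeta_\alpha(x)$ by $\zeta_\alpha(y)$ at a cost $O(r|x-y|)$, because $|F_\alpha-G_\alpha|\lesssim r$. With $\beta=\sum_\alpha\zeta_\alpha\,(\beta_\alpha\circ\kappa_\alpha)$, we obtain
$$
e(x,y)\lesssim\bigl(1+D(x,y)/h\bigr)^{n+1}\bigl(r\beta(x)+r\beta(y)+h\bigr).
$$
Integration in the coordinates $(\kappa_\alpha,\rho)$ gives
$$
\int\beta^2(1+\rho/h)^{-M/2}d\mu\lesssim h^{\nu-n}\gamma_k(F).
$$
Assertion 2 now follows from (2). ∎

**Proposition 8.** For all $k\ge0$,
$$
\|E_kA(F)\|_1\lesssim\gamma_k(F)+2^{-k/4}.
$$

*Proof.* For $k=0$, the operator $E_0A(F)=(E_0P)A(F)$ is a product of two Hilbert–Schmidt operators. For $k\ge1$ it suffices, by Lemma 6, to estimate $A_k$.

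The kernel of $B_j$ is $Q(x,y)(f_j(y)-f_j(x))$. Hence $A_k$ has kernel
$$
\int Q_0(x,x_0)\,\Delta\,\prod_{j=1}^{2n}Q(x_{j-1},x_j)\;Q(x_{2n},y)\,d\mu(x_0)\cdots d\mu(x_{2n}),
$$
where
$$
\Delta=\det\bigl[F(x_j)-F(x_{j-1})\bigr]_{j=1}^{2n}=\det\bigl[F(x_j)-F(x_0)\bigr]_{j=1}^{2n}.
$$
By Lemma 4 and (2), the rank one operator with kernel $Q_0(x,x_0)Q(x_{2n},y)$ has trace norm $O(h^{-\nu})$. The quasi-triangle inequality gives
$$
1+D(x_0,x_j)/h\lesssim\prod_i\bigl(1+D(x_{i-1},x_i)/h\bigr).
$$
Therefore
$$
\|A_k\|_1\lesssim h^{-\nu}\int|\Delta|\prod_{j=1}^{2n}W_h(x_0,x_j)\,d\mu(x_0)\cdots d\mu(x_{2n}).
$$

Write the $j$-th column $F(x_j)-F(x_0)$ as $\ell_{x_0}(x_j-x_0)$ plus an error of size $e(x_0,x_j)\lesssim|x_j-x_0|$. Expand the determinant. Any term with at least $2n-1$ columns in the range of $\ell_{x_0}$ vanishes. Thus
$$
|\Delta|\lesssim\sum_{i<j}e(x_0,x_i)\,e(x_0,x_j)\prod_{l\ne i,j}|x_l-x_0|,
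$$
where all indices run from $1$ to $2n$.

Each of the $2n-2$ integrations in $x_l$ contributes $O(h^{1/2})$. By Cauchy–Schwarz, (2) and Lemma 7,
$$
\|A_k\|_1\lesssim h^{n-1-\nu}\int\Bigl(\int e(x,y)W_h(x,y)\,d\mu(y)\Bigr)^2d\mu(x)\lesssim\gamma_k(F)+h.\qquad∎
$$

Summing over $k$ and using (8) gives $A(F)\in\mathcal S^1$ with $\|A(F)\|_1\lesssim1$. By (6), $A(F)$ is multilinear and is unchanged when constants are added to the symbols. This proves the norm estimate in Theorem 1.

## 5. The value of the trace

### Smooth symbols

For smooth symbols, (1) is to be expected from the calculus of Boutet de Monvel and Guillemin. We give a proof.

Let $\Pi$ be the Szegő projection. Let $\mathcal T^m$ consist of the operators $\Pi Z\Pi$ on the Hardy space, with $Z$ a classical pseudodifferential operator of order $m$ on $\partial\Omega$. Their principal symbols are homogeneous functions on
$$
\Sigma=\{\lambda\theta_x:\lambda>0,\ x\in\partial\Omega\}\subset T^*\partial\Omega.
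$$
This cone has the symplectic form $\varpi=d(\lambda\theta)$. Our convention is $\{\xi_j,x_j\}=1$ when $\varpi=\sum d\xi_j\wedge dx_j$.

**Fact B.**

1. ([BG]; see also [EZ], [EFI, §2].) We have $\mathcal T^m\mathcal T^l\subset\mathcal T^{m+l}$, and symbols multiply. Commutators lie in $\mathcal T^{m+l-1}$ and have symbol $-i\{\cdot,\cdot\}$. Elements of $\mathcal T^0$ are bounded, and $\mathcal T^{-1}\subset\mathcal S^p$ for $p>n$. There is a self-adjoint $\Lambda\in\mathcal T^1$ with $\Lambda\ge1$, symbol $\lambda$, and $\Lambda^{-1}\in\mathcal T^{-1}$.

2. ([EFI, §2.2].) For $t>-1$ there is a unitary from $\operatorname{ran}P$ onto the Hardy space which carries each $T_f$, $f\in C^\infty(\overline\Omega)$, to an element of $\mathcal T^0$ with symbol $f|_{\partial\Omega}$.

3. ([EZ].) If $B\in\mathcal T^{-n}$ has symbol $b$, then every Dixmier trace of $B$ equals
$$
\operatorname{Tr}_{\rm Dix}B=\frac1{n!(2\pi)^n}\int_{\partial\Omega}b|_{\lambda=1}\;\theta\wedge(d\theta)^{n-1}.
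$$

4. ([CPS, Theorem 3.8], applied to the bounded operator $B\Lambda^n$ and the positive operator $\Lambda^{-n}$.) For $B\in\mathcal T^{-n}$, if $\lim_{s\downarrow0}s\operatorname{Tr}(B\Lambda^{-s})$ exists, then it equals $n\operatorname{Tr}_{\rm Dix}B$.

Let $F$ be smooth, and let $Y_j\in\mathcal T^0$ correspond to $T_{f_j}$. A cycle of length $2n+1$ is an even permutation. So for every trace class operator $Y_0$,
$$
\operatorname{Tr}\bigl(Y_0[Y_1,\dots,Y_{2n}]\bigr)=\frac{\operatorname{Tr}[Y_0,\dots,Y_{2n}]}{2n+1}=-\operatorname{Tr}\bigl(Y_1[Y_0,Y_2,\dots,Y_{2n}]\bigr).\tag{10}
$$
We take $Y_0=\Lambda^{-s}$, initially with $\operatorname{Re}s>n$.

For $Y\in\mathcal T^0$, the operators $Y'=[\Lambda,Y]$ and $Y''=[\Lambda,Y']$ are bounded. With $R_z=(z-\Lambda)^{-1}$ we have
$$
[R_z,Y]=Y'R_z^2+R_zY''R_z^2.
$$
Cauchy's formula on the line $\operatorname{Re}z=1/2$, oriented downwards, gives for $\operatorname{Re}s>0$
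$$
[\Lambda^{-s},Y]=-sY'\Lambda^{-1-s}+\mathcal E(s),\qquad \mathcal E(s)=\frac1{2\pi i}\int z^{-s}R_zY''R_z^2\,dz.\tag{11}
$$
On this line, $\|R_zY''R_z^2\Lambda^{3/2}\|\lesssim|z|^{-3/2}$. Hence $\mathcal E$ is holomorphic on $\operatorname{Re}s>-1/2$ with values in $\mathcal S^p$, for every $p>2n/3$. Letting $s\downarrow0$ in (11), in the strong topology, shows that $\mathcal E(0)=0$.

Expand the right side of (10) using the identity
$$
[Z_1,\dots,Z_{2n}]=2^{-n}\sum_\sigma\operatorname{sgn}(\sigma)\prod_{j=1}^n[Z_{\sigma(2j-1)},Z_{\sigma(2j)}].
$$
Each term contains $n-1$ commutators in $\mathcal T^{-1}$ and one commutator of the form (11). Locally on $\operatorname{Re}s>0$, the latter is holomorphic with values in some $\mathcal S^p$ with $p<n$. So the first and last expressions in (10) are holomorphic, and equal, throughout $\operatorname{Re}s>0$.

As $s\downarrow0$, the first expression tends to $\operatorname{Tr}A(F)$, because $A(F)\in\mathcal S^1$. In the last expression, the terms containing $\mathcal E(s)$ tend to $0$. In the remaining terms, move $\Lambda^{-s}$ to the end by cyclicity of the trace. This gives
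$$
\operatorname{Tr}A(F)=\lim_{s\downarrow0}s\operatorname{Tr}(B\Lambda^{-s})
$$
for an operator $B\in\mathcal T^{-n}$. Since $Y_j'\Lambda^{-1}$ has symbol $-i\{\log\lambda,f_j\}$, the symbol of $B$ is
$$
b=(-i)^nf_1\,2^{-n}\sum_\sigma\operatorname{sgn}(\sigma)\prod_{j=1}^n\{g_{\sigma(2j-1)},g_{\sigma(2j)}\},
$$
where $g_1=\log\lambda$ and $g_j=f_j$ for $j\ge2$.

The Pfaffian identity gives
$$
b\,\varpi^n=(-i)^n(n!)^2f_1\,dg_1\wedge\dots\wedge dg_{2n}.
$$
Also $\varpi^n=n\lambda^{n-1}d\lambda\wedge\theta\wedge(d\theta)^{n-1}$. At $\lambda=1$ we therefore have
$$
n\,b\;\theta\wedge(d\theta)^{n-1}=(-i)^n(n!)^2f_1\,df_2\wedge\dots\wedge df_{2n}.
$$
The form $\theta\wedge(d\theta)^{n-1}$ gives the boundary orientation, because $d\theta=-i\partial\bar\partial\rho$ is a Kähler form. Facts B(3) and B(4) now give
$$
\operatorname{Tr}A(F)=\frac{n!}{(2\pi i)^n}\int_{\partial\Omega}f_1\,df_2\wedge\dots\wedge df_{2n}.
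$$
By Stokes' theorem, this is (1).

### Lipschitz symbols

Extend $F$ to a Lipschitz map on $\mathbb C^n$ and mollify. This gives smooth maps $F^{(m)}$, with bounded Lipschitz constants, such that $F^{(m)}\to F$ uniformly and $dF^{(m)}\to dF$ almost everywhere in $\Omega$.

Their boundary restrictions converge weakly in $W^{1,2}(\partial\Omega)$. By Mazur's lemma, we may pass to convex combinations of tails so that this convergence is strong. The other properties are preserved.

We have $A(F^{(m)})\to A(F)$ in operator norm, with bounded $\mathcal S^{3/2}$ norms. So the convergence holds in $\mathcal S^2$. Since $E_kP\in\mathcal S^2$, it follows that $E_kA(F^{(m)})\to E_kA(F)$ in $\mathcal S^1$ for each fixed $k$.

Proposition 8 and (8) control the tails:
$$
\sum_{k>J}\|E_kA(F^{(m)})\|_1\lesssim2^{-J/4}+\sum_{k>J}\gamma_k(F)+\|F^{(m)}-F\|^2_{W^{1,2}(\partial\Omega)}.
$$
The same bound, without the last term, holds for $A(F)$. Letting $m\to\infty$ and then $J\to\infty$ shows that $A(F^{(m)})\to A(F)$ in $\mathcal S^1$. The integrals in (1) converge by dominated convergence. This proves (1) for Lipschitz symbols.

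### Measurable perturbations

Let $t>-1$ and $G=(\rho^\delta u_1,\dots,\rho^\delta u_{2n})$, with $u_j\in L^\infty(\Omega)$ and $\delta>1/2$. The kernel of $\rho^\delta E_kP$ is $O(h^\delta W_h)$. By (3), $\rho^\delta P\in\mathcal S^p$ for some $p<2n$.

Choose uniformly bounded $u_j^{(m)}\in C_c^\infty(\Omega)$ converging to $u_j$ almost everywhere, and define $G^{(m)}$ accordingly. The multiplication operators $u_j^{(m)}$ and their adjoints converge strongly. Hence $[P,\rho^\delta u_j^{(m)}]\to[P,\rho^\delta u_j]$ in $\mathcal S^p$.

By (6), Lemma 5 and Hölder's inequality, $A(F+G)-A(F)$ is the $\mathcal S^1$ limit of $A(F+G^{(m)})-A(F)$. These operators have trace zero, by (1) and Stokes' theorem. This completes the proof of Theorem 1. ∎

## 6. Optimality: proof of Theorem 2

Suppose that $A(F)\in\mathcal S^1$ for all $f_j\in C^\omega$. By the closed graph theorem, $A$ is continuous in each variable as a map into $\mathcal S^1$. The uniform boundedness principle then gives
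$$
\|A(F)\|_1\le C\prod_j\|f_j\|_\omega.\tag{12}
$$

For every small $r>0$ we shall construct symbols with
$$
\|f_j\|_\infty\lesssim r,\qquad \operatorname{Lip}(f_j)\lesssim1,\qquad \|A(F)\|_1\gtrsim1.\tag{13}
$$
The first two bounds give $\|f_j\|_\omega\lesssim r+\sup_{s\le r}s/\omega(s)\to0$. So (13) contradicts (12).

**Reduction to projective space.** Let $\mathcal P_k$ be the space of homogeneous holomorphic polynomials of degree $k$. For a smooth function $g$ on $\mathbb{CP}^{n-1}$, let $S^k_g$ be the compression of multiplication by $g$ to $\mathcal P_k\subset L^2(\partial\Omega)$. Polar coordinates show that
$$
T_{|z|^2g}=\bigoplus_k\frac{k+n}{k+n+t+1}\,S_g^k.\tag{14}
$$
In an affine chart $\mathbb C^{n-1}$, the space $\mathcal P_k$ has measure $(1+|x|^2)^{-k-n}dV$ and reproducing kernel
$$
\frac{(k+n-1)!}{\pi^{n-1}k!}\,(1+\langle x,y\rangle)^k.
$$

**One bump.** For $\varphi_0,\dots,\varphi_{2n}\in C_c^\infty(\mathbb C^{n-1})$, put $\varphi_j^r(x)=\varphi_j(x/r)$ and
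$$
\tau_{k,r}=\operatorname{Tr}\bigl(S^k_{\varphi_0^r}[S^k_{\varphi_1^r},\dots,S^k_{\varphi_{2n}^r}]\bigr).
$$
Write this trace as an integral of kernels and rescale. As $r\to0$ and $kr^2\to a>0$, it converges to
$$
\tau(a)=\Bigl(\frac a\pi\Bigr)^{(n-1)(2n+1)}\int H_a(x_0,\dots,x_{2n})\prod_{j=0}^{2n}\varphi_j(x_j)e^{-a|x_j|^2}\,dV(x_j),
$$
where
$$
H_a=\sum_\sigma\operatorname{sgn}(\sigma)\exp\Bigl(a\sum_{j=0}^{2n}\langle x_j,x_{c_\sigma(j)}\rangle\Bigr)
$$
and $c_\sigma$ is the cycle $(0\ \sigma(1)\ \cdots\ \sigma(2n))$.

The function $H_1$ is not identically zero. Otherwise it would still vanish after each $\bar x_j$ is replaced by an independent variable $y_j$. But the cycles $c_\sigma$ are distinct. For distinct $y_j$, the summands are then exponentials of distinct linear forms in $x$, and so are linearly independent.

Choose the $\varphi_j$ to be nonnegative bumps concentrated near the coordinates of a point where $H_1\ne0$. Then $\tau(1)\ne0$. Consequently there is $c>0$ such that, for all small $r$,
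$$
|\tau_{k,r}|\ge c\qquad\text{whenever }1\le kr^2\le1+c.\tag{15}
$$

**Many bumps.** All the $\varphi_j^r$ are supported in one Fubini–Study ball of radius $O(r)$. Choose unitary maps $V_1,\dots,V_L$, with $L\gtrsim r^{2-2n}$, such that the preimages of this ball are disjoint.

Let $\varepsilon_{j,l}$, for $1\le j\le2n$ and $1\le l\le L$, be independent uniform random signs. Put $\varepsilon_{0,l}=\prod_{j\ge1}\varepsilon_{j,l}$, and define
$$
g_j=\sum_l\varepsilon_{j,l}\,\varphi_j^r\circ V_l\quad(0\le j\le2n),\qquad f_j=r|z|^2g_j\quad(1\le j\le2n).
$$
The first two bounds in (13) hold for every choice of signs, and $\|g_0\|_\infty\lesssim1$.

The expectation of $\prod_{j=0}^{2n}\varepsilon_{j,l_j}$ is $1$ if all the $l_j$ are equal, and $0$ otherwise. By unitary invariance,
$$
\mathbb E\operatorname{Tr}\bigl(S^k_{g_0}[S^k_{g_1},\dots,S^k_{g_{2n}}]\bigr)=L\,\tau_{k,r}.
$$
There are $\gtrsim r^{-2}$ values of $k$ in (15). Hence (14) gives
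$$
\mathbb E\|A(F)\|_1\gtrsim r^{2n}\sum_kL|\tau_{k,r}|\gtrsim r^{2n}\,r^{2-2n}\,r^{-2}=1.
$$
Some choice of signs therefore satisfies (13). ∎

## 7. The egg domain: proof of Theorem 3

The monomials are orthogonal, and in terms of the Beta function,
$$
\|z_1^kz_2^j\|^2=\frac{\pi^2}{3(k+1)}\,B\Bigl(\frac{j+1}3,\,k+2\Bigr).
$$
Fix $k$, and let $e_j$ be the normalization of $z_1^kz_2^j$. On the closed span of the $e_j$, the operator $S=T_{z_2}$ is a weighted shift, $Se_j=a_je_{j+1}$. As $k\to\infty$,
$$
a_0^2\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}\,k^{-1/3},\qquad a_1^2\sim\frac{1}{\Gamma(2/3)}\,k^{-1/3}.
$$

Put $Y=[S^*,S^2]$. Since $[S,S^2]=0$ and $[S,S^{*2}]=-Y^*$, the operator in Theorem 3 is
$$
A=[S,S^*][S^2,S^{*2}]+[S^2,S^{*2}][S,S^*]-Y^*Y-YY^*.
$$
We have
$$
[S,S^*]e_0=-a_0^2e_0,\quad [S^2,S^{*2}]e_0=-a_0^2a_1^2e_0,\quad Ye_0=a_0a_1^2e_1,\quad Y^*e_0=0.
$$
Therefore
$$
\langle Ae_0,e_0\rangle=a_0^2a_1^2\,(2a_0^2-a_1^2)\sim c/k.
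$$
Here $c>0$, because $2\Gamma(2/3)^2>3>\Gamma(1/3)$. The vectors $e_0$ for different $k$ are orthonormal, and $\sum1/k$ diverges. Hence $A\notin\mathcal S^1$. ∎
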